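\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\ol}{\overline}
\newcommand{\mca}{\mathcal}
\newcommand{\poi}{\mathbb{N}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\addvspace{0.5\baselineskip}\refstepcounter{tbox}%
\noindent(\thetbox)\,{\em #1}\par\addvspace{0.3\baselineskip}}

\title{Induced saturation with finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a graph $H$, is there a finite graph with no induced copy of $H$ in which every edge deletion and every edge addition creates one? The answer is no for complete and edgeless graphs on three or more vertices, and for the four-vertex path. Fan, Hajebi, Hajebi and Spirkl conjectured that the deletion requirement alone can be met for every non-complete $H$, and Liu recently proved this. We show that both requirements can be met by the same graph for all but finitely many graphs $H$ that are neither complete nor edgeless. Moreover, for each of these $H$, there are such graphs of every sufficiently large order.
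\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

A graph is \textit{$H$-free} if none of its induced subgraphs is isomorphic to $H$. An $H$-free graph on at least two vertices is \textit{$H$-induced-saturated} if changing the adjacency of any one pair of vertices creates an induced copy of $H$. Following \cite{FHHS}, we call $H$ \textit{normal} if a finite $H$-induced-saturated graph exists. Complete and edgeless graphs on three or more vertices are not normal, and Martin and Smith \cite{MS}, who initiated the subject, showed that the four-vertex path $P_4$ is not normal either.

Positive results have come one family at a time. Behrens, Erbes, Santana, Yager and Yeager \cite{behrens} treated several families, among them the odd cycles of length at least five, and Axenovich and Csik\'os \cite{AC} found others. Dvo\v{r}\'ak \cite{dvorak} settled the paths on at least six vertices, and Choi \cite{choi} recently finished the case of even cycles.

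General theorems are known for two relaxations of the problem. The first allows the saturated graph to be infinite.

\begin{theorem}[Bonamy, Groenland, Johnston, Morrison, Scott \cite{BGJMS}]\label{thm:infinite}
If a finite graph $H$ is neither complete nor edgeless, then some countably infinite graph is $H$-induced-saturated.
\end{theorem}

The second keeps only one of the two operations. Fan, Hajebi, Hajebi and Spirkl \cite{FHHS} call $H$ \textit{deletion-normal} if some finite $H$-free graph has an edge and acquires an induced copy of $H$ upon the deletion of any edge. They proved that several large families, and all non-complete graphs on at most six vertices, are deletion-normal. They conjectured the following, which Liu then established with computer assistance.

\begin{theorem}[Liu \cite{liu}]\label{thm:liu}
All non-complete graphs are deletion-normal.
\end{theorem}

Taking complements gives the corresponding result for adding edges. However, the graphs obtained for deletion and for addition are different, so this does not decide normality.

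\subsection{Our results}

We show that, with finitely many exceptions, neither relaxation is needed. Say that $H$ is \textit{fully normal} if there is an $n$-vertex $H$-induced-saturated graph for every sufficiently large $n$.

\begin{theorem}\label{thm:main}
Every graph on at least $4^{420}$ vertices that is neither complete nor edgeless is fully normal.
\end{theorem}

Thus a large graph is normal if and only if it is neither complete nor edgeless. For instance, all but finitely many trees are normal, and so are all but finitely many complete bipartite graphs with nonempty parts. Theorem~\ref{thm:main} combines two results.

\begin{theorem}\label{thm:clique}
Every graph that has a clique of cardinality $420$ and is not complete multipartite is fully normal.
\end{theorem}

\begin{theorem}\label{thm:multi}
Let $\tau\in\poi$, and let $H$ be a complete multipartite graph with at least $60\tau$ parts, each of cardinality at most $\tau$. If $H$ is not complete, then $H$ is fully normal.
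\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be such a graph. Full normality is preserved under complementation, so by the Erd\H{o}s--Szekeres bound for Ramsey numbers \cite{ES}, we may assume that $H$ has a clique of cardinality $420$. By Theorem~\ref{thm:clique}, we may assume that $H$ is complete multipartite. If some part has at least $420$ vertices, then $\ol H$ is a disconnected graph with a clique of cardinality $420$. Such a graph is not complete multipartite, so Theorem~\ref{thm:clique} applies to $\ol H$. Otherwise, Theorem~\ref{thm:multi} applies to $H$ with $\tau=419$.
\end{proof}

We have not optimized the constants, and we do not determine the finite list of exceptions. In particular, Theorem~\ref{thm:main} does not replace Theorems~\ref{thm:infinite} and \ref{thm:liu} for small graphs, and it leaves the following open.

\begin{question}
Is $P_4$ the only graph that is not normal and is neither complete nor edgeless?
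\end{question}

To make a pair of vertices create $H$ when changed, one can glue onto it a copy of $H$ with one adjacency altered. This idea, along with the use of cores and blow-ups to control new copies of $H$, comes from \cite{BGJMS}. Each gluing produces new pairs that need the same treatment. Liu \cite{liu} saw that the theory of extending partial automorphisms closes this process up in a finite graph, as far as the pairs inside the glued copies are concerned. For that step, we give a direct construction in the style of the valuation constructions of Hodkinson and Otto \cite{HO} and of Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite{HKN}.

The main difficulty is to treat all the other pairs as well. We arrange many copies of the resulting finite graph in three cyclically ordered layers, and let each layer supply the missing copies of $H$ for the preceding one. A single glued copy then serves many pairs at once. The existence of suitable copies is proved using disjoint stars, in a manner reminiscent of the linear bound of K\'aszonyi and Tuza \cite{KT} for ordinary saturation numbers.

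Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:layers} builds the layered graphs. We prove Theorem~\ref{thm:clique} in Sections~\ref{sec:probes} and \ref{sec:clique}, and Theorem~\ref{thm:multi} in Section~\ref{sec:multi}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
Graphs are simple, and they are finite except for the countable auxiliary graphs introduced in Section~\ref{sec:probes}. We write $\poi$ for the set of positive integers and $[k]$ for $\{1,\ldots,k\}$. A \textit{$k$-clique} is a clique of cardinality $k$. Two disjoint vertex sets are \textit{complete} (\textit{anticomplete}) to each other if all (none) of the edges between them are present.

For distinct $x,y\in V(G)$, the \textit{adjacency} $G(x,y)$ is $1$ if $xy\in E(G)$ and $0$ otherwise. Adjacencies are added modulo $2$. We write $G^{xy}$ for the graph obtained by \textit{flipping} the pair $xy$, that is, by changing its adjacency. When $H$ is understood, $xy$ is \textit{critical} if $G^{xy}$ is not $H$-free. The symbol $[\lambda\in P]$ means $1$ if $\lambda\in P$ and $0$ otherwise.

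\subsection{Types and patterns}
Each construction uses a finite set of at least two \textit{colors} and a finite set of \textit{types}. Every type has a color, and every color belongs to some type. A \textit{typed graph} is a graph whose vertices have types, and hence colors. Isomorphisms between typed graphs must preserve types. A \textit{pattern} is a non-null typed graph whose vertices have pairwise distinct colors.

\section{Clusters and layers}\label{sec:layers}

\subsection{Clusters}
Let $\mca F$ be a nonempty set of patterns and let $m\in\poi$. An \textit{$(\mca F,m)$-cluster} is a typed graph $Y$, together with a family of vertex sets called \textit{cells}, satisfying the following.
\begin{enumerate}[(C1)]
\item Adjacent vertices have distinct colors, and every cell induces a graph isomorphic to an induced subgraph of a member of $\mca F$.
\item Let $F\in\mca F$ and let $S$ be a clique of $Y$ with $0\le |S|\le 2$. Every isomorphism from an induced subgraph of $F$ to $Y[S]$ extends to an isomorphism from $F$ to the graph induced by a cell.
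\item A vertex outside a cell has at most two neighbors in that cell.
\item If $A$ is complete to $B$, if $|A|,|B|\ge3$, and if the vertices of $A\cup B$ have distinct colors, then some cell contains $A\cup B$.
\item If $x\ne y$ are vertices and $\gamma$ is a color other than that of $x$, then $x$ has at least $m$ neighbors of color $\gamma$ that are distinct from and non-adjacent to $y$.
\end{enumerate}

\begin{lemma}\label{lem:cluster}
For all $\mca F$ and $m$, there exists $p\in\poi$ such that there are $(\mca F,m)$-clusters on $p$ vertices and on $2p-1$ vertices.
\end{lemma}

\begin{proof}
Let $k$ be the number of colors. Take $N$ vertices of each type, and join each pair of vertices of distinct colors independently with probability $1/2$. For large $N$, a union bound shows that some outcome $\Theta$ has the following \textit{extension property}. For every type $t$, every set $S$ of at most $k$ vertices avoiding the color of $t$, and every $S'\subseteq S$, there are at least $m+2$ vertices of type $t$ whose set of neighbors in $S$ is $S'$.

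Let $\mca E$ be the set of cliques of $\Theta$ with at most two vertices, including $\varnothing$. Let $\mca K$ consist of the $2$-cliques of $\Theta$ and the vertex sets that induce a copy of a member of $\mca F$. A \textit{valuation} is a function $f$ that assigns to each $e\in\mca E$ a set $f(e)$ of members of $\mca K$ containing $e$, such that $|f(e)|$ is odd for $e=\varnothing$ and even for all other $e$.

Let $\partial f$ be the symmetric difference of all the sets $f(e)$. Then $|\partial f|$ is odd, so we may define
$$I(f)=\bigcap_{K\in\partial f}K.$$
For $i\in V(\Theta)$, let $f_i$ be the restriction of $f$ to $\{e\in\mca E:i\notin e\}$.

\sta{\label{st:depends}Whether $i\in I(f)$ depends only on $f_i$.}

Indeed, $i\in I(f)$ if and only if $\partial f$ contains no $K$ with $i\notin K$, and such a $K$ can belong to $f(e)$ only when $i\notin e$. This proves \eqref{st:depends}.

\sta{\label{st:move}If $e\in\mca E$, $K\in\mca K$ and $e\subseteq I(f)\cap K$, then there is a valuation $g$ with $I(g)=K$ and $g_i=f_i$ for all $i\in e$.}

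The set $\partial f\mathbin{\triangle}\{K\}$ has even cardinality, and all its members contain $e$. Obtain $g$ from $f$ by replacing $f(e)$ with $f(e)\mathbin{\triangle}\partial f\mathbin{\triangle}\{K\}$. Then $\partial g=\{K\}$. This proves \eqref{st:move}.
\medskip

The vertices of $Y$ are the pairs $(i,f_i)$, where $f$ is a valuation and $i\in I(f)$. The type of $(i,f_i)$ is that of $i$. Vertices $(i,f_i)$ and $(j,g_j)$ are adjacent if $ij\in E(\Theta)$ and the functions $f_i,g_j$ agree on their common domain. The set
$$Z_f=\{(i,f_i):i\in I(f)\}$$
induces a copy of $\Theta[I(f)]$. We declare $Z_f$ a cell if this graph is isomorphic to an induced subgraph of a member of $\mca F$, which is always so when $|Z_f|\ge3$. Then (C1) holds.

For (C2), let $e\in \mca E$ be the set of first coordinates of $S$. The second coordinates of $S$ have a common extension to a valuation $f$, and $S\subseteq Z_f$ by \eqref{st:depends}. Using the extension property one vertex at a time, extend the given isomorphism, composed with the projection to $\Theta$, to an isomorphism from $F$ to $\Theta[K]$ for some $K\in\mca K$ containing $e$. Now \eqref{st:move} gives the required cell $Z_g$.

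For (C3), suppose that $(j,g_j)$ is adjacent to $(i,f_i)\in Z_f$ for three values of $i$. Every $e\in\mca E$ avoids one of these values, so $g_j=f_j$. By \eqref{st:depends}, we have $(j,g_j)\in Z_f$.

For (C4), note that the vertices of $A\cup B$ have distinct first coordinates. If $e\in\mca E$ avoids the first coordinates of two vertices of $A$, then it also avoids that of some vertex of $B$, and so the second coordinates of these three vertices agree at $e$. The same holds with $A$ and $B$ exchanged. Thus all the second coordinates have a common extension $f$, and $A\cup B\subseteq Z_f$ by \eqref{st:depends}.

For (C5), write $x=(i,f_i)$ and $y=(j,g_j)$. For every neighbor $l$ of $i$ in $\Theta$, applying \eqref{st:move} to $\{i\}$ and $\{i,l\}$ gives a neighbor $x_l$ of $x$ with first coordinate $l$. If $i\ne j$, choose $m$ neighbors $l$ of $i$ of color $\gamma$ that are distinct from and non-adjacent to $j$. If $i=j$, then $f_i(e)\ne g_i(e)$ for some $e$, and we choose $m$ neighbors $l\notin e$ of $i$ of color $\gamma$. In both cases, the vertices $x_l$ are as required.

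So $Y$ is an $(\mca F,m)$-cluster; let $p=|V(Y)|$. Take two copies of $Y$, with their cells, and identify two corresponding vertices into a vertex $w$. Properties (C1)--(C3) persist, and so does (C4) because $K_{|A|,|B|}$ is $2$-connected. If $x,y$ do not lie in a common copy, then (C5) for $x,y$ follows from (C5) for $x,w$. This completes the proof of Lemma~\ref{lem:cluster}.
\end{proof}

\subsection{Layers}
From now on, there is also a finite set $\Lambda$ of \textit{labels}, each with a color. Every type is a pair $(\gamma,P)$, where $\gamma$ is its color and $P\subseteq\Lambda$ is its \textit{parent set}. We write $P(y)$ for the parent set of a vertex $y$. A \textit{labeling} of a set of vertices is a color-preserving map from that set to $\Lambda$.

Take disjoint clusters and distribute them into three \textit{layers} $V_0,V_1,V_2$, with indices read modulo $3$. For each cluster $W$ in $V_{i+1}$, choose a labeling $\ell_W$ of all the vertices of $V_i$. The resulting \textit{layered graph} $E$ consists of the clusters, together with all edges $xy$ such that
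$$y\in W,\qquad x\text{ is in the layer preceding }W,\qquad \ell_W(x)\in P(y).$$

There are no edges between different clusters of one layer. Thus (C1) and (C4) remain true for the subgraph induced by a whole layer. In particular, \textit{every clique of $E$ that has at least six vertices and lies in one layer is contained in a cell}.

\begin{lemma}\label{lem:layers}
For each of the two clusters in Lemma~\ref{lem:cluster}, let a nonempty set of its labelings be declared \emph{admissible}. For all sufficiently large $n$, there is an $n$-vertex layered graph, made of copies of these clusters, such that:
\begin{enumerate}[{\rm (L1)}]
\item the restriction of each $\ell_W$ to each cluster in its domain is admissible; and
\item given one or two clusters in the same layer, and an admissible labeling of each, there is a cluster $W$ in the next layer such that $\ell_W$ extends these labelings.
\end{enumerate}
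\end{lemma}

\begin{proof}
Since $p$ and $2p-1$ are coprime, every large $n$ is the total order of some copies of the two clusters. Distribute these so that each layer has $N$ or $N+1$ clusters; then $N\to\infty$ as $n\to\infty$. Choose all the restrictions in (L1) independently and uniformly among the admissible labelings. If each cluster has at most $q$ admissible labelings, then (L2) fails with probability at most $3(N+1)^2q^2(1-q^{-2})^N$, which tends to zero.
\end{proof}

\section{Shadows and probes}\label{sec:probes}

In this section and the next, $H$ is an $h$-vertex graph that is not complete multipartite, and $M$ is a maximum clique of $H$, with $\omega=|M|\ge420$. Here, we find the altered copies of $H$ that will serve as patterns.

\subsection{Three cases}
Call $X\subseteq V(H)$ \textit{closed} if no vertex outside $X$ is complete to a $7$-clique in $X$. Intersections of closed sets are closed, so there is a smallest closed set $\hat M$ containing $M$. We distinguish three cases, and define a set $Q\subseteq V(H)$ in each.

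\begin{itemize}
\item \textbf{Case 1.} There is a $60$-clique $B$ in $H\setminus\hat M$. Each vertex of $B$ has at most six neighbors in $M$, so there is a $60$-clique $A\subseteq M$ anticomplete to $B$. Let $Q=A\cup B$.
\item \textbf{Case 2.} Case 1 fails, and there is a set $C_0\supseteq M$ such that $H[C_0]$ is complete multipartite and each vertex outside $C_0$ has neighbors in at most six of its parts. Let $Q=V(H)$.
\item \textbf{Case 3.} Cases 1 and 2 fail. Let $Q=M$.
\end{itemize}
In any graph, an \textit{exception} of a vertex will mean a non-neighbor in Case 1, and a neighbor in Cases 2 and 3.

A \textit{partitioned graph} is a finite or countable graph with a partition of its vertex set into stable sets, called \textit{classes}. A \textit{shadow} in a partitioned graph $F$ is an isomorphism $\phi$ from $H[C]$ to an induced subgraph of $F$, where $Q\subseteq C\subseteq V(H)$, such that for every $z\in V(H)\setminus C$, the exceptions of $z$ in $C$ are mapped into at most six classes. We say that $F$ is \textit{safe} if it has no shadow. Safe graphs are $H$-free. Safety is preserved by taking induced subgraphs and by refining the partition.

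\begin{lemma}\label{lem:safe}
The following hold.
\begin{enumerate}[{\rm (a)}]
\item Every edgeless partitioned graph is safe, and so is every complete multipartite graph whose classes are its parts.
\item Let $C$ be the domain of a shadow in some partitioned graph, and let $F$ be safe. Obtain $F^+$ from $F$ by adding a set $O$ of vertices, as singleton classes, so that $F^+[O]$ is isomorphic to $H\setminus C$, and the exceptions in $F$ of each vertex of $O$ lie in at most six classes. Then $F^+$ is safe.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of (a) holds because $H[Q]$ has an edge. In Cases 1 and 2, the second holds because $H[Q]$ is not complete multipartite. In Case 3, the domain of a shadow would be a set $C_0$ as in Case 2. This proves (a).

In Case 2, we have $C=V(H)$, and (b) is trivial. For the other cases, let $\phi$ be a shadow in $F^+$. We claim that $\phi(Q)\subseteq V(F)$.

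In Case 3, the set $C$ is closed, since the vertices of a clique lie in distinct classes. So $\hat M\subseteq C$, and $O$ contains no $60$-clique. Hence $\phi(M)$ has at least seven vertices in $F$. They lie in distinct classes, so no vertex of $O$ is complete to them, and $\phi(M)\subseteq V(F)$.

In Case 1, suppose that $H\setminus C$ has a $7$-clique $R$. Each vertex of $R$ has at most six non-neighbors in each of $A$ and $B$. Thus $R\subseteq\hat M$, and since $60>7\cdot6$, some vertex of $B$ is complete to $R$. This contradicts $B\cap\hat M=\varnothing$. So $O$ contains no $7$-clique, and each of $\phi(A),\phi(B)$ has at least seven vertices in $F$. No vertex of $O$ is anticomplete to a $7$-clique of $F$, so $\phi(A\cup B)\subseteq V(F)$.

This proves the claim. But now the restriction of $\phi$ to $\phi^{-1}(V(F))$ is a shadow in $F$, a contradiction.
\end{proof}

\subsection{Probes}
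For $\delta\in\{0,1\}$, a \textit{$\delta$-probe} is a triple $(u,v,L)$, where $L$ is a stable set of $H$, $v\in L$, $u\in V(H)\setminus L$, and $H(u,w)=\delta+1$ for all $w\in L$. In particular, $H^{uv}(u,v)=\delta$. The \textit{star} of the probe is $\{u\}\cup(L\setminus\{v\})$, and its \textit{kernel} is $V(H)\setminus(\{u\}\cup L)$.

The \textit{expansion} $H^*$ of the probe is the following partitioned graph. Start with the subgraph of $H$ induced by the kernel, with singleton classes. Add countably many disjoint copies of the star and countably many copies of $v$, giving each new vertex the same neighbors in the kernel as its original. The copies of $u$ form one class, and the copies of the vertices of $L$ form another. A vertex of the former class and a vertex of the latter have adjacency $\delta+1$ if they belong to the same copy of the star, and adjacency $\delta$ otherwise.

Note that the kernel, any one copy of the star, and any one copy of $v$ together induce $H^{uv}$.

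\begin{lemma}\label{lem:probe}
For each $\delta\in\{0,1\}$, there is a $\delta$-probe whose expansion is safe.
\end{lemma}

\begin{proof}
For a graph $J$ on $V(H)$, let $J^\infty$ be obtained by replacing each vertex with a countably infinite class of non-adjacent twins. Then $H^\infty$ is not safe. If all pairs of $J$ have adjacency $\delta$, then $J^\infty$ is safe by Lemma~\ref{lem:safe}(a). Changing the pairs of $H$ to adjacency $\delta$ one at a time, we find $J$ and two classes $U,W$ of $J^\infty$, with adjacency $\delta$ between them, such that $J^\infty$ is safe but flipping all pairs between $U$ and $W$ makes it unsafe.

Write $U=\{u_i:i\in\poi\}$ and $W=\{w_{i,l}:i\in\poi,\ l\in[h]\}$. For $j\ge0$ and $0\le m\le h$, obtain $F_{j,m}$ from $J^\infty$ by flipping
\begin{itemize}
\item the pairs $u_iw$ with $i\le j$ and $w\in W$; and
\item the pairs $u_iw_{i,l}$ with $i>j$ and $l\le m$.
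\end{itemize}

\sta{\label{st:jm}There are $j\ge0$ and $0\le m<h$ such that $F_{j,m}$ is safe and $F_{j,m+1}$ is not.}

The graph $F_{0,0}$ is safe, and $F_{h,0}$ is not, because a shadow uses at most $h$ vertices of $U$. Choose $j$ such that $F_{j,0}$ is safe and $F_{j+1,0}$ is not. The vertices of $W$ are twins in $F_{j+1,0}$, so some shadow in $F_{j+1,0}$ uses no vertex of $W$ other than $w_{j+1,1},\ldots,w_{j+1,h}$. This is also a shadow in $F_{j,h}$. This proves \eqref{st:jm}.
\medskip

Shadows are finite, so $F_{j,m}$ becomes unsafe after flipping finitely many pairs $u_iw_{i,m+1}$ with $i>j$. Flip them one at a time. We obtain a safe graph $F$ and a pair $u=u_i$, $v=w_{i,m+1}$, not yet flipped in $F$, such that $F^{uv}$ has a shadow. Identify the domain $C$ of this shadow with its image. Since $F$ is safe, we have $u,v\in C$. Let
$$L=C\cap\{w_{i,1},\ldots,w_{i,m+1}\}.$$
Then $(u,v,L)$ is a $\delta$-probe. Let $H^*$ be its expansion, and let $O=V(H)\setminus C$, a subset of its kernel.

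For all but finitely many $i'>j$, the set $C$ avoids $u_{i'},w_{i',1},\ldots,w_{i',h}$, and the pair $u_{i'}w_{i',m+1}$ is not flipped in $F$. For these $i'$, use
$$\{u_{i'}\}\cup\{w_{i',l}:w_{i,l}\in L\setminus\{v\}\}$$
as a copy of the star, and $w_{i',m+1}$ as a copy of $v$. Together with $C\setminus(\{u\}\cup L)$, these vertices induce a copy of $H^*\setminus O$ in $F$. Hence $H^*\setminus O$ is safe with the classes inherited from $F$.

Each copy of a vertex lies in the same class of $F$ as its original. So, by the definition of a shadow, the exceptions in $H^*\setminus O$ of each vertex of $O$ lie in at most six of these classes. By Lemma~\ref{lem:safe}(b), $H^*$ is safe with these classes and the singletons of $O$. The partition in the definition of $H^*$ refines this one. This completes the proof of Lemma~\ref{lem:probe}.
\end{proof}

\section{Graphs with a large clique}\label{sec:clique}

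Here, we prove Theorem~\ref{thm:clique}. For each $\delta\in\{0,1\}$, fix a $\delta$-probe with a safe expansion, and call it \textit{the} $\delta$-probe.

\subsection{The construction}
We first choose a graph $\Gamma$, whose vertices are called \textit{sides}, and give each side its own set of colors.
\begin{itemize}
\item In Case 1, $\Gamma=K_h$, and each side has two colors.
\item In Case 2, $\Gamma$ has sides $1,2,3,4$ and edges $12,34$, and each side has $h$ colors.
\item In Case 3, $\Gamma$ has a single side, with $h$ colors.
\end{itemize}
If $x$ and $y$ are colors, or objects that have colors, let $\Gamma(x,y)$ be $1$ if their sides are adjacent in $\Gamma$, and $0$ otherwise.

In Case 2, the graph $H[C_0]$ has exactly $\omega$ parts. Fix $\sigma:V(H)\to[4]$ that is constant on each part and takes each value on at most $\lceil\omega/4\rceil$ parts. Since $C_0$ is closed, it contains $\hat M$, and so a clique of $H$ not contained in $C_0$ has at most $6+59$ vertices. Therefore:

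\sta{\label{st:mono}In Case 2, every clique of $H$ on which $\sigma$ is constant has at most $\lceil\omega/4\rceil$ vertices.}

\subsubsection*{Labels and types}
There is one \textit{plain} label of each color. Further, let $(\alpha,\beta)$ be any ordered pair of colors, possibly equal, and let $(u,v,L)$ be the $\Gamma(\alpha,\beta)$-probe. Let $\beta'=\beta$ if $\beta\ne\alpha$, and otherwise let $\beta'$ be another color on the same side. For each $w\in\{u\}\cup L$, introduce a label $\lambda^{\alpha\beta}_w$. Its color is $\alpha$ if $w=u$, is $\beta$ if $w=v$, and is $\beta'$ otherwise.

The types are all pairs $(\gamma,P)$ such that at most two colors appear on the labels in $P$.

\subsubsection*{Patterns}
Each pattern is built from the $\delta$-probe $(u,v,L)$, for some $\delta$. We specify a set $D\subseteq V(H)$, a label $\lambda_w$ for each $w\in D$, and types for the vertices in $\{u,v\}\setminus D$, which we call \textit{roots}. There is one pattern for each of the following choices.
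\begin{enumerate}[(P1)]
\item Given types $t,t'$ of distinct colors, let $\delta=\Gamma(t,t')+1$ and $D=\varnothing$, and give $u,v$ the types $t,t'$.
\item Given a type $t=(\gamma,P)$ and a label $\lambda$, let $\delta=\Gamma(\gamma,\lambda)+[\lambda\in P]$, $D=\{v\}$ and $\lambda_v=\lambda$, and give $u$ the type $t$.
\item Given colors $\alpha,\beta$, let $\delta=\Gamma(\alpha,\beta)$ and $D=\{u\}\cup L$, and let $\lambda_w=\lambda_w^{\alpha\beta}$ for each $w\in D$.
\end{enumerate}

The pattern $F$ has vertex set $V(H)\setminus D$. Its vertices other than the roots are \textit{ordinary}. Color them so that all vertices of $F$ have distinct colors and, in addition:
\begin{itemize}
\item in Case 1, no ordinary vertex shares its side with another vertex of $F$; and
\item in Case 2, each ordinary vertex $z$ has side $\sigma(z)$.
\end{itemize}
Give each ordinary vertex $z$ the parent set $\{\lambda_w:w\in D,\ H(z,w)\ne\Gamma(z,\lambda_w)\}$, and define the edges of $F$ by the first equation below. The second then holds as well.

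\sta{\label{st:model}For distinct $z,z'\in V(F)$ and $w\in D$, we have
$$F(z,z')+\Gamma(z,z')=H^{uv}(z,z')\quad\text{and}\quad[\lambda_w\in P(z)]+\Gamma(z,\lambda_w)=H^{uv}(z,w).$$}

Let $\mca F$ be the set of these patterns, and apply Lemma~\ref{lem:cluster} with $m=h$.

\subsubsection*{Admissible labelings}
A labeling of a cluster is admissible if there are colors $\alpha,\beta$ such that the following hold, where $(u,v,L)$ is the $\Gamma(\alpha,\beta)$-probe.
\begin{itemize}
\item For a set $D'$ equal to $\varnothing$, $\{v\}$, the star, or $\{u\}\cup L$, each label $\lambda_w^{\alpha\beta}$ with $w\in D'$ is used exactly once, and all other vertices have plain labels.
\item The vertices labeled $\lambda_w^{\alpha\beta}$ and $\lambda_{w'}^{\alpha\beta}$ are adjacent in the cluster if and only if one of $w,w'$ is $u$ and the other is in $L\setminus\{v\}$.
\end{itemize}

For large $n$, let $E$ be the $n$-vertex layered graph from Lemma~\ref{lem:layers}, and define $G$ on the same vertex set by
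$$G(x,y)=E(x,y)+\Gamma(x,y).$$
Vertices of the same color in the same layer are non-adjacent in both $E$ and $G$.

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
We show that $G$ is $H$-induced-saturated.

\sta{\label{st:critical}Every pair of vertices of $G$ is critical.}

Let $x,y$ be distinct, and let $(u,v,L)$ be the $G(x,y)$-probe. It suffices to find an induced copy of $H^{uv}$ in $G$ in which $\{x,y\}$ corresponds to $\{u,v\}$.

Suppose first that $xy$ is an edge of a cluster. By (C2), there is a cell inducing the pattern (P1) for the types of $x$ and $y$, with roots $x,y$. By \eqref{st:model}, this cell is the required copy.

Next, suppose that $x,y$ are in different layers. We may assume that $x$ is in the layer preceding the cluster $W$ of $y$. By (C2), there is a cell with root $y$ that induces the pattern (P2) for the type of $y$ and the label $\ell_W(x)$. By \eqref{st:model}, this cell together with $x$ is the required copy.

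Finally, suppose that $x,y$ are in the same layer and $E(x,y)=0$. Let $\alpha,\beta$ be their colors, so that $G(x,y)=\Gamma(\alpha,\beta)$. By (C5), $x$ has $|L|-1$ neighbors of color $\beta'$ in its cluster that are distinct from $y$ and non-adjacent to $y$ in $E$. Give these vertices the labels $\lambda_w^{\alpha\beta}$ for $w\in L\setminus\{v\}$, and give $x,y$ the labels $\lambda_u^{\alpha\beta},\lambda_v^{\alpha\beta}$. With plain labels elsewhere, this gives admissible labelings of the one or two clusters containing $x$ and $y$. By (L2), some $\ell_W$ extends them. By (C2), $W$ has a cell inducing the pattern (P3) for $\alpha,\beta$. This cell and the $|L|+1$ chosen vertices form the required copy. This proves \eqref{st:critical}.
\medskip

It remains to show that $G$ is $H$-free. For each cell $Z$, fix an identification of $E[Z]$ with an induced subgraph of a pattern in $\mca F$. Let $W$ be the cluster of $Z$. Let $Z^+$ consist of $Z$ and all vertices $x$ in the preceding layer for which $\ell_W(x)$ is one of the labels $\lambda_w$ of that pattern.

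\sta{\label{st:cellsafe}The graph $G[Z^+]$ has a partition into the singletons of $Z$ and at most two other classes with respect to which it is safe. Moreover, every clique of $G[Z^+]$ has at most two vertices that are not ordinary vertices of $Z$.}

We use \eqref{st:model}, and write $H^*$ for the expansion of the relevant probe. For (P1), $G[Z^+]$ is an induced subgraph of $H^{uv}$, and so of $H^*$; there are at most two roots. For (P2), the vertices of $Z^+\setminus Z$ have the same color and layer, and so form a stable set. They behave as copies of $v$, so $G[Z^+]$ is again an induced subgraph of $H^*$; there is at most one root. For (P3), there are no roots. By (L1), and since $\beta$ and $\beta'$ have the same side, $Z^+\setminus Z$ consists of copies of the star and copies of $v$, with the same adjacencies as in $H^*$.

In each case, our partition refines the one inherited from the safe graph $H^*$, and the number of roots plus the number of classes outside $Z$ is at most two. This proves \eqref{st:cellsafe}.

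\sta{\label{st:outside}In the graph $E$, every vertex $x\notin Z^+$ has at most two neighbors in $Z$.}

If $x$ is in the layer of $Z$, this follows from (C3). If $x$ is in the preceding layer, then $\ell_W(x)$ is not in the parent set of any ordinary vertex of $Z$, so only roots can be neighbors of $x$. If $x$ is in the next layer, then its neighbors in $Z$ have at most two colors, while the vertices of $Z$ have distinct colors. This proves \eqref{st:outside}.
\medskip

Now suppose that $\phi$ is an isomorphism from $H$ to an induced subgraph of $G$. In each case, we find a cell $Z$ such that the restriction of $\phi$ to $\phi^{-1}(Z^+)$ is a shadow in $G[Z^+]$, contrary to \eqref{st:cellsafe}.

\medskip\noindent\textbf{Case 1.}
Each of the cliques $\phi(A),\phi(B)$ has at least $20$ vertices in some layer. These vertices have distinct colors, and so they meet at least ten sides. Hence there are five-vertex sets $A'\subseteq\phi(A)$ and $B'\subseteq\phi(B)$, each within one layer, whose ten vertices have distinct sides. Then $A'$ is complete to $B'$ in $E$. Since at most two colors appear in a parent set, $A'$ and $B'$ are in the same layer. By (C4), they lie in a cell $Z$.

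At most two vertices of $Z$ are on any one side. So by \eqref{st:outside}, a vertex outside $Z^+$ has at most four non-neighbors in $G[Z]$. It follows that $\phi(A\cup B)\subseteq Z^+$, and that the non-neighbors of each vertex outside $Z^+$ meet at most six classes of $G[Z^+]$. We have found a shadow.

\medskip\noindent\textbf{Case 2.}
For $s\in[4]$, let $M_s$ be the set of vertices of $\phi(M)$ on side $s$. This is a clique of $E$. If $|M_s|\ge18$, then six of its vertices lie in one layer, and hence in a cell $Z$; by \eqref{st:outside}, we have $M_s\subseteq Z^+$. The ordinary vertices of $Z$ in $M_s$ correspond to a clique of $H$ on which $\sigma$ is constant. So by \eqref{st:mono} and \eqref{st:cellsafe}, we have $|M_s|\le\omega/4+3$. This bound also holds when $|M_s|<18$, and therefore
$$|M_s|\ge\omega/4-9\ge96\qquad\text{for all }s\in[4].$$

Choose a cell $Z$ with $M_1\subseteq Z^+$. In $E$, the set $M_3\cup M_4$ is complete to $M_1$, and $M_2$ is complete to $M_3$. By \eqref{st:cellsafe} and \eqref{st:outside}, it follows first that $M_3\cup M_4\subseteq Z^+$, and then that $M_2\subseteq Z^+$. Thus $Z$ contains at least $94$ vertices of each $M_s$.

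Every side has a neighbor and a non-neighbor in $\Gamma$. So by \eqref{st:outside}, each vertex outside $Z^+$ has at least $92$ neighbors and at least $92$ non-neighbors in $\phi(M)$ in the graph $G$. But each vertex of $H$ has at most six neighbors or at most one non-neighbor in $M$. Hence $\phi(V(H))\subseteq Z^+$, and $\phi$ is a shadow.

\medskip\noindent\textbf{Case 3.}
Here $G=E$. Six vertices of $\phi(M)$ lie in one layer, and hence in a cell $Z$. By \eqref{st:outside}, we have $\phi(M)\subseteq Z^+$, and the neighbors of each vertex outside $Z^+$ meet at most four classes of $G[Z^+]$. Again, we have found a shadow.

\medskip
Thus $G$ is $H$-free. This completes the proof of Theorem~\ref{thm:clique}.
\end{proof}

\section{Complete multipartite graphs}\label{sec:multi}

Here, we prove Theorem~\ref{thm:multi}. If we add an edge to a complete multipartite graph and then give one of its ends a non-adjacent twin, the original graph reappears. So we cannot use $1$-probes, and we duplicate a whole clique instead. Deleting an edge causes no such problem:

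\begin{lemma}\label{lem:equal}
Let $H$ be complete multipartite, and let $u,v$ lie in distinct parts of equal cardinality. Replace each of $u,v$ in $H-uv$ with any number of non-adjacent twins. The resulting graph is $H$-free.
\end{lemma}

\begin{proof}
Let $U\ni u$ and $V\ni v$ be the two parts, each of cardinality $t$. Let $X$ consist of $(U\cup V)\setminus\{u,v\}$ and the copies of $u$ and $v$. Then $X$ induces a bipartite graph and is complete to the other parts of $H$.

Suppose there is an induced copy of $H$. Each of its parts lies in $X$ or in one of the other parts of $H$. The set $X$ accommodates at most two of them, and each other part at most one, so equality holds throughout. The two parts in $X$ are complete to each other, so they lie on opposite sides of the bipartition of $X$, and do not include both a copy of $u$ and a copy of $v$. Hence one of them is contained in $U\setminus\{u\}$ or $V\setminus\{v\}$. But then the copy has fewer parts of cardinality at least $t$ than $H$ does, a contradiction.
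\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $h=|V(H)|$ and $r=6\tau$. Since $H$ has more than $\tau$ parts, there are vertices $u,v$ as in Lemma~\ref{lem:equal}. Since $H$ is not complete, there are distinct vertices $u',v'$ in a common part.

We use $hr$ colors, divided into $h$ \textit{families} of $r$ colors each. There is one plain label of each color. For each ordered pair $(\alpha,\beta)$ of colors, there are two more labels $\lambda_u^{\alpha\beta}$ and $\lambda_v^{\alpha\beta}$, of colors $\alpha$ and $\beta$. The types are the pairs $(\gamma,P)$ such that $P$ contains every label whose color is in the family of $\gamma$, and at most $2r+1$ colors appear in $P$.

The set $\mca F$ contains every complete pattern whose set of colors is a family, or a family plus one more color. We call these patterns \textit{short}. The other patterns are \textit{long}. Each of them is a graph $H'\setminus D$, with specified roots and a set $\Lambda_w$ of labels for each $w\in D$. There is one for each of the following choices.
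\begin{enumerate}[(Q1)]
\item Given two types of distinct colors, let $H'=H+u'v'$ and $D=\varnothing$. The roots are $u',v'$, with the given types.
\item Given a type $(\gamma,P)$ and a label $\lambda\notin P$, let $H'=H-uv$, $D=\{v\}$ and $\Lambda_v=\{\lambda\}$. The root is $u$, with the given type.
\item Given colors $\alpha,\beta$, let $H'=H-uv$, $D=\{u,v\}$, $\Lambda_u=\{\lambda_u^{\alpha\beta}\}$ and $\Lambda_v=\{\lambda_v^{\alpha\beta}\}$. There is no root.
\item Given a type $(\gamma,P)$ and a label $\lambda\in P$, let $\Delta$ consist of the family of $\gamma$ and the color of $\lambda$. Let $H'=H+u'v'$, and let $D$ be a $|\Delta|$-clique of $H$ containing $v'$. Fix a bijection from $D$ to $\Delta$ that sends $v'$ to the color of $\lambda$. Let $\Lambda_{v'}=\{\lambda\}$, and for every other $w\in D$, let $\Lambda_w$ consist of all labels of the color assigned to $w$. The root is $u'$, with the given type.
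\end{enumerate}

In each case, the roots and the labels in the sets $\Lambda_w$ use at most two families. Give the remaining vertices of $H'\setminus D$, which we call ordinary, colors from pairwise distinct unused families. The parent set of an ordinary vertex $z$ consists of all labels with a color in the family of $z$, together with the sets $\Lambda_w$ for the neighbors $w\in D$ of $z$. This defines a type, and:

\sta{\label{st:model2}For all $z\in V(H)\setminus D$, $w\in D$ and $\mu\in\Lambda_w$, we have $\mu\in P(z)$ if and only if $zw\in E(H')$.}

For the root in (Q4), this holds because $u'$ is complete to $D$ in $H'$, and $P$ contains $\lambda$ and all labels with a color in the family of $\gamma$. The other cases are immediate. This proves \eqref{st:model2}.
\medskip

Apply Lemma~\ref{lem:cluster} with $m=1$. A labeling of a cluster is admissible if, for some $\alpha,\beta$, it uses each of $\lambda_u^{\alpha\beta},\lambda_v^{\alpha\beta}$ at most once, on non-adjacent vertices, and uses plain labels elsewhere. For large $n$, let $G$ be the $n$-vertex layered graph from Lemma~\ref{lem:layers}.

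\sta{\label{st:critical2}Every pair of vertices of $G$ is critical.}

We use (C2) and \eqref{st:model2} throughout. An edge of a cluster is the pair of roots of a cell inducing a pattern (Q1), so it is critical. If $x,y$ are non-adjacent vertices in one layer, with colors $\alpha,\beta$, then by (L2), some $\ell_W$ labels them $\lambda_u^{\alpha\beta},\lambda_v^{\alpha\beta}$. Together with a cell of $W$ inducing the corresponding pattern (Q3), they induce $H-uv$, so $xy$ is critical.

Now let $x$ be in the layer preceding the cluster $W$ of $y$, and let $\lambda=\ell_W(x)$. If $\lambda\notin P(y)$, then $x$ and a cell of kind (Q2) with root $y$ induce $H-uv$, with $y,x$ as $u,v$. If $\lambda\in P(y)$, take a cell $Z$ with root $y$ inducing the pattern (Q4) for $\lambda$ and the type of $y$. Applying (C2) to a short pattern, we find a clique in the cluster of $x$ that contains $x$ and has color set $\Delta$. This clique and $Z$ induce $H+u'v'$, with $y,x$ as $u',v'$. This proves \eqref{st:critical2}.

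\sta{\label{st:free2}$G$ is $H$-free.}

Suppose that $X\subseteq V(G)$ induces a copy of $H$. Then $X$ contains a $60\tau$-clique, and so a $20\tau$-clique $R$ within one layer. Some cell $Z$, in a cluster $W$, contains $R$. Since $20\tau>r+1$, we can identify $G[Z]$ with an induced subgraph of a long pattern. Let $Z^+$ consist of $Z$ and all vertices $x$ in the preceding layer such that $\ell_W(x)$ lies in one of the sets $\Lambda_w$ of that pattern.

A vertex $x\notin Z^+$ has at most $2r+1$ neighbors in $Z$. Indeed, it has at most two if it is in the layer of $Z$, by (C3), and at most $2r+1$ if it is in the next layer. If it is in the preceding layer, then its neighbors in $Z$ are among the roots and at most one ordinary vertex, namely the one in its own family. On the other hand, each vertex of $X\setminus R$ has at least $20\tau-1>2r+1$ neighbors in $R$. Hence $X\subseteq Z^+$.

For (Q1), this is impossible because $H+u'v'$ is $H$-free. For (Q2) and (Q3), the set $Z^+\setminus Z$ is stable, by (C1) and (L1), respectively. So \eqref{st:model2} and Lemma~\ref{lem:equal} give a contradiction.

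For (Q4), let $S=X\setminus Z$. Then $S$ lies in one layer, its colors belong to $\Delta$, and
$$|S|\ge h-|Z|\ge|\Delta|\ge6\tau.$$
Since $G[S]$ is complete multipartite with parts of cardinality at most $\tau$, it has a $6$-clique. Some cell $Z'$ contains this clique. Every other vertex of $S$ has at least five neighbors in the clique, so $S\subseteq Z'$ by (C3). Thus the vertices of $S$ have distinct colors. It follows that $S$ has exactly one vertex of each color in $\Delta$, and that $X=Z\cup S$ with $|Z|=h-|D|$.

In particular, $Z'$ has a vertex of every color in some family. A long pattern has at most two vertices in any family, so $Z'$ comes from a short pattern, and $S$ is a clique. But then, by \eqref{st:model2}, $G[X]$ is isomorphic to $H+u'v'$, a contradiction. This proves \eqref{st:free2}.
\medskip

By \eqref{st:critical2} and \eqref{st:free2}, $G$ is $H$-induced-saturated. This completes the proof of Theorem~\ref{thm:multi}.
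\end{proof}

\end{document}
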